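# On Stone Inflation, Polyhedral Tiles and Pisot Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a quasiperiodic tiling with an inflation can be redrawn, by an invertible local rule, as a stone inflation with polyhedral tiles. If the inflation factor is a Pisot number, this is possible in every dimension and with the same factor. The tiles can be parallelepipeds, or convex polytopes respecting the symmetry of the tiling. For a Meyer tiling with an arbitrary expansion, a polyhedral stone inflation exists if and only if some power of the expansion is diagonalizable with Pisot eigenvalues. For every Perron number that is not Pisot we construct a tiling, with a power of this number as inflation factor, whose stone inflations have only tiles of infinite perimeter. As an application, the golden tetrahedra can be cut into finitely many convex pieces that have a stone inflation with the factor $\tau=\frac{1+\sqrt5}{2}$.

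## 1. Introduction

The standard quasiperiodic tilings of the plane and of space come with an inflation. The tiling is expanded by a linear map $\varphi$, and a local rule replaces the expanded tiles by tiles of the original size. Following Danzer [1], the inflation is called *stone* if every expanded tile is exactly a union of tiles. Usually it is not: the new tiles straddle the boundaries of the expanded ones.

Ogievetsky and Papadopolos [2] showed that this can be unavoidable for a given set of tiles. The six golden tetrahedra form an icosahedral tiling class with inflation factor $\tau$. Their Dehn invariants exclude a stone inflation with the factor $\tau$, and their faces exclude all powers of $\tau$.

A tiling can, however, be drawn with many sets of tiles. Two drawings describe the same structure if they are mutually locally derivable [3]. We ask which inflation tilings have *some* drawing as a stone inflation with polyhedral tiles. As usual, tiles may carry finitely many labels.

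If arbitrary shapes are allowed, the answer is known. Priebe and Solomyak [4] in the plane, and Solomyak [5] in all dimensions, proved that a stone inflation exists for a power of $\varphi$. Their tiles are limits of an infinite redrawing process and in general have fractal boundaries. Such tiles are used, for example, for the self-similar form of the hat tiling [6]. Polyhedral stone inflations have been found case by case; see [3], and [7] for a polygonal substitution attached to the hat. We know of no earlier general existence theorem for them.

Section 2 fixes the definitions.

In Section 3 we prove that **every inflation tiling with a Pisot factor is mutually locally derivable with a stone inflation by convex polytopes, with the same factor** (Theorem 1). No assumption is made on the original tiles, or on a projection scheme and its windows. We cut the tiles by all hyperplanes of certain directions whose offsets have bounded Galois conjugates. These hyperplanes are a local substitute for Ammann bars [8]. The finiteness of such offsets in the Pisot case was used by Frank and Robinson [9] to prove finite local complexity of polygonal substitutions.

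Section 4 shows that the hypotheses are the right ones. Subsection 4.1 gives **a necessary and sufficient condition for all Meyer tilings**, and hence for all projection tilings with an inflation (Theorem 2). This is an analogue for tilings of the theorems of Bowen [10] and Cawley [11] on smooth Markov partitions of tori. Subsection 4.2 treats tiles of finite perimeter. In Subsection 4.3 we show that **Theorem 1 characterizes the Pisot numbers** (Theorem 3).

In Section 5 we return to the golden tetrahedra. The quoted theorems are stated in the Appendix.

## 2. Inflation classes

A tile is a compact subset of $\mathbb R^d$ that is the closure of its interior, possibly with a label. A polyhedron is a finite union of $d$-dimensional convex polytopes. Our tilings have finite local complexity: there are finitely many patches of each size up to translation. They are also repetitive: every patch occurs in every sufficiently large ball.

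Let $\Omega$ be the local isomorphism class of such a tiling. It is compact in the local topology and minimal under translations. Two tilings *agree on* $B_R$ if they have the same tiles meeting the ball of radius $R$ about the origin.

A *local rule* assigns to each $T\in\Omega$ a locally finite tiling or point set $P(T)$. It commutes with translations, and for some constant $c_P$ the restriction of $T$ to $B_{R+c_P}$ determines that of $P(T)$ to $B_R$. The pair $(T,P(T))$ then has finite local complexity. If the inverse of $P$ is also a local rule, $T$ and $P(T)$ are *mutually locally derivable*.

Let $\varphi$ be a linear map whose eigenvalues have modulus greater than 1. We use a Euclidean norm with $|\varphi x|\ge\kappa|x|$, where $\kappa>1$. An *inflation* with expansion $\varphi$ is a map $\omega:\Omega\to\Omega$ such that $T\mapsto\varphi^{-1}\omega(T)$ is a local rule. Thus $\omega(T-x)=\omega(T)-\varphi x$, and there is a constant $c$ such that

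$$T,T'\ \text{agree on }B_R\quad\Longrightarrow\quad\omega T,\omega T'\ \text{agree on }B_{\kappa R-c}.\tag{1}$$

If $\varphi=\lambda\,\mathrm{Id}$, we call $\lambda$ the inflation factor.

A local rule $P$ with values in tilings is *Markov* if, for every tile $t\in P(T)$, the set $\varphi t$ is a union of tiles of $P(\omega T)$. It is a *stone inflation* for $(\Omega,\omega)$ if, in addition:

- $T$ and $P(T)$ are mutually locally derivable;
- the patch filling $\varphi t$ depends, up to translation, only on the labelled tile $t$.

**Lemma 1.** *Every Markov rule becomes a stone inflation after its tiles are suitably labelled.*

*Proof.* Let $p_t$ be the centroid of $t\in P(T)$. Label $t$ by the restriction of $T-p_t$ to $B_R$. There are finitely many labels, and for large $R$ they determine $T$ locally.

By (1), the label of $t$ determines $\omega T$ within distance $\kappa R-c$ of $\varphi p_t$. The labelled tiles inside $\varphi t$ are determined by $\omega T$ within distance $R+c_1$ of that point, where $c_1$ does not depend on $R$. Take $R$ with $\kappa R-c\ge R+c_1$. ∎

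The next lemma is Thurston's construction of control points [12].

**Lemma 2.** *There is a local rule $\Lambda$, with values in relatively dense point sets, such that*

$$\varphi\Lambda(T)\subset\Lambda(\omega T).\tag{2}$$

*Proof.* Mark an interior point in each prototile. Label each marked point $x$ of $T$ by the restriction of $T-x$ to $B_R$. Let $x^+$ be the marked point of a tile of $\omega T$ containing $\varphi x$, with ties broken according to the label of $x$. For large $R$, the label of $x$ determines both $x^+-\varphi x$ and the label of $x^+$.

Put $x_0=x$, $x_{n+1}=x_n^+$, and

$$\gamma(x)=x+\sum_{n\ge1}\varphi^{-n}(x_n-\varphi x_{n-1}).$$

The vector $\gamma(x)-x$ depends only on the label of $x$, and $\varphi\gamma(x)=\gamma(x^+)$. Let $\Lambda(T)$ consist of the points $\gamma(x)$. ∎

Fix any rule $\Lambda$ as in Lemma 2. The difference set $\Xi=\Lambda(T)-\Lambda(T)$ does not depend on $T$. It is locally finite, and $\varphi\Xi\subset\Xi$. Let $L$ be the group generated by $\Xi$.

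Distinct points $x,y\in\Lambda(T)$ can be joined by a chain of $O(|x-y|)$ steps of bounded length within $\Lambda(T)$. The steps belong to a finite set. Hence $L$ is finitely generated, and every additive map $h:L\to\mathbb R^m$ satisfies

$$|h(z)|\le C_h|z|\qquad(z\in\Xi).\tag{3}$$

The class $\Omega$ is a *Meyer class* if $\Xi$ is uniformly discrete. This does not depend on the choice of $\Lambda$. Every class obtained by the projection method is a Meyer class [3].

## 3. Stone inflation with convex tiles

A *Pisot number* is a real algebraic integer $\lambda>1$ whose other conjugates have modulus less than 1. The integers $2,3,\dots$ are included.

Let $O_\lambda$ be the ring of integers of $\mathbb Q(\lambda)$. For $a\in\mathbb Q(\lambda)$, let $\|a\|$ be the largest modulus of its images under the non-identity embeddings of this field. If $\lambda$ is an integer, put $\|a\|=0$. Then $\|\lambda\|<1$. For every $B$, the set

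$$C_\lambda(B)=\{a\in O_\lambda:\ \|a\|\le B\}$$

is locally finite in $\mathbb R$, because only finitely many elements of $O_\lambda$ have all their conjugates bounded by a given constant.

### 3.1 Coordinates of control points

Call a linear form $\ell$ on $\mathbb R^d$ *admissible* if there is a Pisot number $\lambda=\lambda_\ell$ with

$$\ell\circ\varphi=\lambda\ell,\qquad\ell(L)\subset O_\lambda.$$

Case (i) of the following lemma is a known rigidity property of self-similar tilings [13, 14, 15]. We include a proof for our setting.

**Lemma 3.** *There are $d$ linearly independent admissible forms in each of the following cases:*

*(i) $\varphi=\lambda\,\mathrm{Id}$ with $\lambda$ a Pisot number;*

*(ii) $\Omega$ is a Meyer class, and $\varphi$ is diagonalizable with Pisot eigenvalues.*

*Proof.* Distinct Pisot numbers are not conjugate. The projections onto the eigenspaces of $\varphi$ are therefore polynomials in $\varphi$ with rational coefficients. It follows that $\mathbb QL$ is the direct sum of its intersections with these eigenspaces. The summand with eigenvalue $\mu$ is a vector space over $\mathbb Q(\mu)$.

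Choose a basis in each summand, and let

$$a=(a_1,\dots,a_m):\mathbb QL\to\mathbb R^m$$

be the coordinates. Each $a_i$ takes values in a field $\mathbb Q(\mu_i)$, and $a_i(\varphi z)=\mu_i a_i(z)$. Since $L$ spans $\mathbb R^d$, we have $m\ge d$.

It is enough to show that $a$ is the restriction of a real-linear map. Indeed, $a(L)$ spans $\mathbb R^m$, so then $m=d$ and the $a_i$ are independent. Suitable integer multiples of them are admissible.

(i) Choose $T$ with $0\in\Lambda(T)$. By (2), the sets $\lambda^{-n}\Lambda(\omega^nT)$ increase. They lie in $\mathbb QL$, and their union is dense. By (3) and homogeneity, $a$ has the same Lipschitz bound on all of them. It extends to a Lipschitz map $f:\mathbb R^d\to\mathbb R^m$. By Rademacher's theorem, $f$ has a derivative $A$ at some point $p$.

Let $z\in\Xi$. By repetitivity, there are points $x_n,x_n+z\in\Lambda(\omega^nT)$ at a bounded distance from $\lambda^np$. Then

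$$a(z)=\lambda^n\Bigl[f\bigl(\lambda^{-n}(x_n+z)\bigr)-f(\lambda^{-n}x_n)\Bigr]\longrightarrow Az.$$

So $a=A$ on $L$.

(ii) By Lagarias's theorem (Appendix), there is a linear form $A_i$ such that $a_i-A_i$ is bounded on $\Xi$. For $z\in\Xi$ this gives

$$a_i(z)=\mu_i^{-n}a_i(\varphi^nz)=\lim_{n\to\infty}\mu_i^{-n}A_i(\varphi^nz).$$

The limit exists on a spanning set, so it defines a linear form on $\mathbb R^d$. ∎

**Lemma 4.** *If $\ell$ is admissible, then $\|\ell(z)\|$ is bounded for $z\in\Xi$.*

*Proof.* Write $z=x-y$ with $x,y\in\Lambda(\omega T)$. Choose $x_1,y_1\in\Lambda(T)$ such that $x-\varphi x_1$ and $y-\varphi y_1$ have bounded length. By (2), these two vectors lie in $\Xi$. Hence

$$z=\varphi z_1+e,$$

where $z_1\in\Xi$ and $e$ belongs to a fixed finite subset of $L$. With constants independent of $z$,

$$|z_1|\le\kappa^{-1}(|z|+c_2),\qquad\|\ell(z)\|\le\|\lambda_\ell\|\,\|\ell(z_1)\|+c_3.$$

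By the first inequality, repeating this step leads into a fixed finite subset of $\Xi$. Since $\|\lambda_\ell\|<1$, the second inequality then gives a uniform bound. ∎

### 3.2 Cutting the tiles

Let $\mathcal L$ be a finite set of admissible forms. For $x\in\mathbb R^d$, let $\mathcal A_B(x)$ be the locally finite family of hyperplanes

$$\{p:\ \ell(p-x)=a\},\qquad\ell\in\mathcal L,\quad a\in C_{\lambda_\ell}(B).$$

**Lemma 5.** *Let $Q$ be a local rule producing tilings by polyhedra. Suppose that each tile $q\in Q(T)$ is given, locally, a nonempty finite set of anchors in $\Lambda(T)$. Suppose also that $\partial q$ lies in finitely many hyperplanes $\ell(p-x)=a$, with $\ell\in\mathcal L$, $a\in O_{\lambda_\ell}$ and $x$ an anchor of $q$.*

*Cut each $q$ by all the hyperplanes of $\mathcal A_B(x)$, for all its anchors $x$. For every sufficiently large $B$, the pieces are convex polytopes and form a Markov rule.*

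*Proof.* Up to translation, there are finitely many tiles with anchors. For large $B$, the boundary of each $q$ therefore lies in its own cutting hyperplanes. The pieces of $q$ are then cells of a hyperplane arrangement, so they are convex polytopes. They are given by a local rule $P$.

Let $\theta<1$ be the largest of the numbers $\|\lambda_\ell\|$. Let $W$ be a bound in Lemma 4 for all $\ell\in\mathcal L$. We also require that $\theta B+W\le B$.

Take $t\in P(T)$ and $t'\in P(\omega T)$. Let $x'$ be an anchor of the tile from which $t'$ was cut. A facet of $t$ lies in a hyperplane $\ell(p-x)=a$, with $x\in\Lambda(T)$ and $\|a\|\le B$. The image of this hyperplane under $\varphi$ has the equation

$$\ell(p-x')=\lambda_\ell a+\ell(\varphi x-x').$$

By (2), $\varphi x-x'\in\Xi$. The right-hand side thus belongs to $O_{\lambda_\ell}$, and its norm $\|\cdot\|$ is at most $\theta B+W\le B$.

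So every facet of $\varphi t$ lies in a hyperplane of $\mathcal A_B(x')$. None of these hyperplanes meets the interior of $t'$. Hence either $t'\subset\varphi t$, or the two sets have disjoint interiors. This is the Markov property. ∎

**Theorem 1.** *Let $\omega$ be an inflation of $\Omega$ with expansion $\varphi$. Suppose that one of the following holds:*

*(i) some power of $\varphi$ equals $\lambda\,\mathrm{Id}$, with $\lambda$ a Pisot number;*

*(ii) $\Omega$ is a Meyer class, and some power of $\varphi$ is diagonalizable with Pisot eigenvalues.*

*Then $(\Omega,\omega)$ has a stone inflation whose tiles are convex polytopes.*

*If the power in question is $\varphi$ itself, the tiles can be parallelepipeds with edges along $d$ fixed directions. If a finite linear group $G$ acts on $\Omega$ and commutes with $\varphi$ and $\omega$, there is a $G$-equivariant stone inflation with convex tiles.*

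*Proof.* Suppose first that the power is $\varphi$ itself. Use the forms of Lemma 3 as coordinates, and let $\mathcal L$ consist of them.

Choose an integer $N$ such that the boxes $x+K$, with $K=[-N,N]^d$ and $x\in\Lambda(T)$, cover the space. Order the points lexicographically. Let $q_x$ be the closure of the interior of

$$(x+K)\setminus\bigcup_{y\in\Lambda(T),\ y<x}(y+K).$$

The nonempty sets $q_x$ form a tiling by polyhedra, given by a local rule. The boundary of $q_x$ lies in hyperplanes

$$\ell(p-x)=\ell(y-x)\pm N,\qquad y\in\Lambda(T).$$

Lemma 5 applies, with $x$ as the only anchor of $q_x$. It gives a Markov rule whose tiles are coordinate boxes.

For a general power $\varphi^k$, let $P$ be the rule just constructed for $\omega^k$. Put

$$P_j(T)=\varphi^{-j}P(\omega^jT),\qquad0\le j<k.$$

These are local rules. For $j\ge1$ we have $\varphi P_j(T)=P_{j-1}(\omega T)$. The tiling $\varphi P_0(T)$ is refined by $P_{k-1}(\omega T)$, since $P$ is Markov for $\omega^k$. The common refinement of the $P_j$ is therefore Markov for $\omega$, and its tiles are convex.

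Finally, if $P$ is Markov for $\omega$, so is $T\mapsto gP(g^{-1}T)$ for every $g\in G$. The common refinement of these rules is equivariant and has convex tiles.

In each case Lemma 1 completes the proof. In the last case, the ball used for the labels is replaced by a large $G$-invariant ellipsoid. ∎

## 4. Obstructions to polyhedral tiles

### 4.1 Edges of the tiles

Fix $R_0>c/(\kappa-1)$. Call $z\ne0$ a *deep return vector* if some $T\in\Omega$ agrees with $T-z$ on $B_{R_0}$. By (1), $\omega^jT$ and $\omega^jT-\varphi^jz$ then agree on balls whose radii tend to infinity.

The next lemma is a form of the familiar link between the Meyer and Pisot properties [15].

**Lemma 6.** *Let $\Omega$ be a Meyer class. If a deep return vector $z$ satisfies $\varphi z=\lambda z$ with $\lambda>1$, then $\lambda$ is a Pisot number.*

*Proof.* Let $u\in\Xi$. Every sufficiently large ball contains a pair of control points $x,x+u$. For large $j$, such a pair lies well inside the ball on which $\omega^jT$ and $\omega^jT-\lambda^jz$ agree. Then $x+u+\lambda^jz$ is also a control point. Thus

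$$u+\lambda^jz\in\Xi\quad\text{for all sufficiently large }j.\tag{4}$$

Taking $u=0$ shows that $L$ contains a nonzero multiple of $\mathbb Z[\lambda]z$. So $\lambda$ is an algebraic integer.

Let $\sigma$ be a non-identity embedding of $\mathbb Q(\lambda)$, and put $\lambda'=\sigma(\lambda)$. Extend $az\mapsto\sigma(a)$ to a $\mathbb Q$-linear map $h:\mathbb QL\to\mathbb C$. By Lagarias's theorem, $h$ differs on $\Xi$ by a bounded amount from a real-linear map $h_\infty$. In particular, $(\lambda')^j-h_\infty(z)\lambda^j$ is bounded. Hence $(\lambda'/\lambda)^j\to h_\infty(z)$, and $\lambda'\ne\lambda$ forces $h_\infty(z)=0$. So $h$ is bounded on $\Xi\cap\mathbb Rz$.

Suppose that $|\lambda'|\ge1$. Then $\operatorname{Re}(\lambda')^j\ge\frac12$ for infinitely many $j$. By (4), for every $s$ we can choose $s$ such exponents with

$$(\lambda^{j_1}+\dots+\lambda^{j_s})z\in\Xi.$$

On this vector $\operatorname{Re}h\ge s/2$, a contradiction. ∎

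**Theorem 2.** *A Meyer class with an inflation has a stone inflation by polyhedra if and only if some power of $\varphi$ is diagonalizable with Pisot eigenvalues. In that case the tiles can be taken convex.*

*Proof.* Sufficiency is Theorem 1. For necessity, let $P$ be a Markov rule with polyhedral tiles. Write each prototile as a finite union of convex polytopes, which we call pieces.

Take $t\in P(T)$ and a vertex $p$ of its convex hull. Let $K$ be the convex hull of the tangent cone of $t$ at $p$. It is a pointed polyhedral cone, and its extreme rays span $\mathbb R^d$.

Let $v$ generate an extreme ray. A short open segment $I$ starting at $p$ in the direction $v$ lies in $t$. Near $I$, the tile is contained in the wedge $p+K+\mathbb Rv$. All lines in this wedge are parallel to $v$.

The set $\varphi^nt$ is a union of pieces. If one of them contains a point of $\varphi^nI$, its smallest face containing that point is a vertex or an edge parallel to $\varphi^nv$. So, apart from finitely many points, $\varphi^nI$ is covered by edges of pieces parallel to it.

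There are only finitely many edge directions. Hence $v$ is an eigenvector of a power of $\varphi$. Choose a common power $\varphi^k$ for which all the extreme rays have positive eigenvalues. This power is diagonalizable.

Let $n$ be a large multiple of $k$. The edges covering $\varphi^nI$ have arbitrarily many distinct midpoints. The tiling $\omega^nT$ has only finitely many patches of a given radius centred at such points, with a bound independent of $n$. Two of the midpoints therefore differ by a deep return vector for $\omega^k$ that is parallel to $v$. By Lemma 6, the eigenvalue of $v$ under $\varphi^k$ is a Pisot number. ∎

### 4.2 Faces of the tiles

If $\varphi$ is a similarity, the assumption that the tiles are polyhedra can be weakened to finite perimeter.

**Lemma 7.** *Let $\varphi$ be a similarity, and suppose that a Markov rule $P$ has a tile of finite perimeter.*

*(a) The orthogonal part of $\varphi$ has finite order.*

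*(b) Let $X$ be a local rule with values in relatively dense point sets, and let $\rho>0$. There are a linear form $\ell\ne0$ and a finite set $S\subset\mathbb R$ with the following property. There exist tilings $T'\in\Omega$ and arbitrarily large $(d-1)$-dimensional discs $D\subset\{\ell=b\}$ such that $\ell(x)-b\in S$ for all $x\in X(T')$ within distance $\rho$ of $D$.*

*Proof.* Increase $\rho$ so that it exceeds the covering radius of the sets $X(T)$. Let $t\in P(T)$ have finite perimeter. The set $\varphi^nt$ is a union of tiles of $P(\omega^nT)$. By finite local complexity, the sets

$$U=(\varphi^nt-x)\cap B_{\rho+2},\qquad n\ge0,\quad x\in X(\omega^nT),\tag{5}$$

form a finite family. In the rest of the proof we ignore null sets.

Let $p$ be a point of the reduced boundary of $t$. Choose $x_n\in X(\omega^nT)$ with $y_n=\varphi^np-x_n\in B_\rho$, and let $U_n$ be the corresponding set (5). By De Giorgi's theorem (Appendix), $U_n\cap(y_n+B_1)$ differs from a half-ball by a set whose measure tends to zero.

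Pass to a subsequence along which $U_n=U$ is constant and $y_n\to y$. Then $U\cap(y+B_1)$ is exactly a half-ball. Consequently $t$ coincides with a half-space near $p$. Let $H$ be its boundary hyperplane, which contains $p$. Let $D_0\subset H$ be a sufficiently small disc about $p$.

For large $n$, the set $\varphi^nt$ is a half-ball inside the unit ball about any point of $\varphi^nD_0$. A fixed set $U$ has only finitely many boundary hyperplanes arising in this way, since two such half-balls with centres less than $1/2$ apart have the same hyperplane. Hence the hyperplanes

$$\varphi^nH-x,\qquad x\in X(\omega^nT),\quad\operatorname{dist}(x,\varphi^nD_0)\le\rho,$$

form a finite set as $n$ runs through the large integers.

In particular, the normal of $H$ has a finite orbit under the orthogonal part of $\varphi$. The normals at the points of the reduced boundary span $\mathbb R^d$, which proves (a). For (b), take $D=\varphi^nD_0$, with $n$ divisible by the order of the orthogonal part. ∎

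**Corollary 1.** *Let $\Omega$ be a Meyer class whose expansion is a similarity. If the orthogonal part has finite order, there is a stone inflation by convex polytopes. Otherwise, every tile of every stone inflation for $(\Omega,\omega)$ has infinite perimeter.*

*Proof.* In the first case, a power of $\varphi$ is $\lambda\,\mathrm{Id}$. Lemma 6, applied to any deep return vector, shows that $\lambda$ is Pisot, and Theorem 1 applies. The second case is Lemma 7(a). ∎

### 4.3 Inflation factors that are not Pisot numbers

Every inflation factor is a *Perron number*: a real algebraic integer greater than 1 that exceeds the moduli of its other conjugates [5, 12, 16].

Fix a Perron number $\lambda$ that is not Pisot, and a conjugate $\lambda'\ne\lambda$ with $|\lambda'|\ge1$. We construct a class that violates Lemma 7(b). As in Kenyon's construction [13], its points are selected from a higher-dimensional lattice near a surface. Here the surface is made to oscillate along every line.

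**The point sets.** Put $M=O_\lambda^d\subset\mathbb R^d$. For $x\in M$, let $x^*$ collect the images of its coordinates under the non-identity embeddings, one from each complex-conjugate pair. It lies in a Euclidean space $E$.

We have $(\lambda x)^*=\lambda^*x^*$, where $\lambda^*$ is a linear map of norm $\theta<\lambda$. Let $E'\subset E$ be the summand belonging to $\lambda'$. On it, $\lambda^*$ is $|\lambda'|$ times an isometry. Linear forms on $E'$ are extended to $E$ by orthogonal projection.

The points $(x,x^*)$ form a lattice in $\mathbb R^d\times E$ whose projection to $E$ is dense [3]. Hence the set

$$\Xi_0=\{z\in M:\ |z^*|\le2+|z|\}$$

is locally finite. Also, there is $\rho\ge1$ such that every $(p,e)\in\mathbb R^d\times E$ admits an $x\in M$ with $|x-p|\le\rho$ and $|x^*-e|\le\frac12$.

Let $\mathcal Y$ be the space of sets $Y\subset\mathbb R^d$ that meet every closed ball of radius $\rho$ and satisfy $Y-Y\subset\Xi_0$. It is compact and has finite local complexity. Each of its members is a translate of a subset of $M$.

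If $g:\mathbb R^d\to E$ has Lipschitz constant at most $1/(2\rho)$, the choice of $\rho$ shows that

$$Y(g)=\{x\in M:\ |x^*-g(x)|\le1\}$$

belongs to $\mathcal Y$.

In the other direction, for $Y\in\mathcal Y$ with $Y\subset M$, define

$$I_Y(p)=\frac{\sum_{x\in Y}\chi(p-x)\,x^*}{\sum_{x\in Y}\chi(p-x)},\qquad\chi(p)=\max(0,2\rho-|p|).$$

The denominator is at least $\rho$. The number of terms and the differences of the $x^*$ involved are bounded. So all the maps $I_Y$ have a common Lipschitz bound $C_0$. Moreover,

$$|I_{Y(g)}(p)-g(p)|\le2.\tag{6}$$

**The inflation.** There is $\delta>0$ such that $\operatorname{dist}(\cdot,Y)$ varies by at least $\delta$ on every unit segment, for every $Y\in\mathcal Y$.

To see this, let $N$ bound the number of points of $Y$ within distance $\rho$ of such a segment. On some subsegment of length $1/N$, a single point $x\in Y$ is nearest. On this subsegment $|p-x|^2$ varies by at least $1/(4N^2)$, and $|p-x|\le\rho$. So $\delta=1/(8\rho N^2)$ will do.

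Put $A=C_0+3$. Choose a Lipschitz map $\Phi:\mathbb R\to E'$, of period $\delta$, passing through all vertices of a cube that contains the ball of radius $A$ about the origin. Put

$$w_Y(p)=\Phi\bigl(\operatorname{dist}(p,Y)\bigr).$$

For every real linear form $\psi$ of norm 1 on $E'$, the function $\psi\circ w_Y$ takes a value $\ge A$ and a value $\le-A$ on every unit segment.

Since $\theta<\lambda$, we can fix $k$ so large that all the maps

$$g_Y(p)=(\lambda^*)^k(I_Y+w_Y)(\lambda^{-k}p)$$

have Lipschitz constant at most $1/(2\rho)$. Define

$$\omega Y=Y(g_Y).$$

For $u\in M$ we have $\omega(Y+u)=\omega Y+\lambda^ku$. This formula extends $\omega$ consistently to all of $\mathcal Y$. Whether a point $x$ belongs to $\omega Y$ depends only on $Y$ within distance $2\rho$ of $\lambda^{-k}x$. Thus $\omega$ is continuous and satisfies (1), with expansion $\lambda^k\,\mathrm{Id}$.

**Lemma 8.** *Let $Y\in\mathcal Y$, $Y\subset M$, and let $J$ be a segment of length at least 1. For every real linear form $\psi$ of norm 1 on $E'$, the function $\psi\circ I_{\omega^nY}$ varies by at least $2n$ on $\lambda^{kn}J$.*

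*Proof.* We use induction on $n$; the case $n=0$ is trivial. Put $Z=\omega^nY$, and write

$$\psi\circ(\lambda^*)^k=|\lambda'|^k\psi_1,$$

where $\psi_1$ has norm 1. By the induction hypothesis, there are $p_1,p_2\in\lambda^{kn}J$ with

$$\psi_1\bigl(I_Z(p_1)-I_Z(p_2)\bigr)\ge2n.$$

Choose $q_1,q_2$ on the same segment, with $|q_i-p_i|\le1$, such that $\psi_1w_Z(q_1)\ge A$ and $\psi_1w_Z(q_2)\le-A$. Then

$$\psi\bigl(g_Z(\lambda^kq_1)-g_Z(\lambda^kq_2)\bigr)\ge|\lambda'|^k(2n+2A-2C_0)\ge2n+6.$$

By (6), replacing $g_Z$ by $I_{\omega Z}$ changes the left-hand side by at most 4. ∎

**Lemma 9.** *There are a translation-minimal set $\Omega\subset\mathcal Y$ and an integer $m\ge1$ with $\omega^m\Omega=\Omega$.*

*Proof.* The set $\mathcal Y_\infty=\bigcap_n\omega^n\mathcal Y$ is nonempty, compact and translation invariant. The map $\omega$ sends its minimal subsets to minimal subsets of $\mathcal Y_\infty$. It suffices to show that there are only finitely many of them.

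Let $\Omega_1,\dots,\Omega_s$ be distinct minimal subsets of $\mathcal Y_\infty$. For each $n$, choose minimal sets $\Omega_i^{(n)}\subset\mathcal Y$ with $\omega^n\Omega_i^{(n)}=\Omega_i$. Consider the finitely many patterns $(Y-x)\cap B_{R_0}$, with $x\in Y\in\mathcal Y$.

Suppose that $\Omega_i^{(n)}$ and $\Omega_j^{(n)}$ share such a pattern for infinitely many $n$. By (1), $\Omega_i$ and $\Omega_j$ have members that agree on arbitrarily large balls. By compactness they intersect, so $i=j$.

For large $n$, the sets $\Omega_i^{(n)}$ therefore have pairwise disjoint sets of patterns. This bounds $s$. ∎

**Theorem 3.** *Let $d\ge2$, and let $\lambda$ be a Perron number that is not Pisot. There is a class of tilings of $\mathbb R^d$ whose inflation factor is a power of $\lambda$ and which has the following property. For every inflation of this class whose expansion is a similarity, all tiles of all stone inflations have infinite perimeter.*

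*Proof.* Take $\Omega$ from Lemma 9, and identify its members with their Voronoi tilings, each cell being marked by its point. It has the inflation $\omega^m$, with the factor $\lambda^{km}$.

Suppose that a tile of finite perimeter occurs. Apply Lemma 7(b) to the point sets themselves, with distance $2\rho$. We obtain $\ell$ and $S$.

The group $M_0=M\cap\ker\ell$ lies in a real hyperplane. It therefore spans a proper subspace of $\mathbb Q(\lambda)^d$, and some nonzero form with coefficients in $\mathbb Q(\lambda)$ vanishes on it. Apply the embedding $\lambda\mapsto\lambda'$ to this form, take the real part and normalize. This gives a form $\psi$ of norm 1 on $E'$ with $\psi(z^*)=0$ for all $z\in M_0$.

The vectors $z\in M$ with $\ell(z)\in S-S$ fill finitely many cosets of $M_0$. Hence $|\psi(z^*)|$ is bounded on them by a constant $C_1$.

Let $n$ be a multiple of $m$. Lemma 7(b) provides $Y'\in\Omega$ and a disc $D$ containing a segment of length $\lambda^{kn}$; here we use $d\ge2$. Write $Y'=\omega^nY$ with $Y\in\Omega$, and translate so that $Y\subset M$.

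On $D$, the values of $I_{Y'}$ are averages of the vectors $x^*$, for points $x\in Y'$ within distance $2\rho$ of $D$. Any two such points satisfy $\ell(x-y)\in S-S$. So $\psi\circ I_{Y'}$ varies on $D$ by at most $C_1$. For $2n>C_1$, this contradicts Lemma 8. ∎

Powers of a Pisot number are Pisot numbers. Theorems 1 and 3 thus give the following statement.

**Corollary 2.** *Let $d\ge2$, and let $\lambda$ be a Perron number. Then $\lambda$ is a Pisot number if and only if every class of tilings of $\mathbb R^d$ whose inflation factor is a power of $\lambda$ has a stone inflation by polyhedra.*

*Remark.* Particular classes with a non-Pisot factor can have polyhedral stone inflations; products of one-dimensional substitutions are examples. We do not give a criterion for an individual class that is not Meyer.

## 5. Golden tetrahedra and golden bricks

Consider the icosahedral projection class $\mathcal T^{*(2F)}$ of tilings by the golden tetrahedra [2, 17]. Its inflation has the factor $\tau$ and sends vertices to vertices. We may therefore take the vertex set as $\Lambda(T)$.

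In a suitably scaled Cartesian frame along three twofold axes, the differences of vertices lie in $\mathbb Z[\tau]^3$. The faces are perpendicular to the threefold and fivefold axes, which are spanned by vectors of $\mathbb Z[\tau]^3$.

**Proposition 1.** *The golden tetrahedra of $\mathcal T^{*(2F)}$ can be cut into finitely many convex pieces which, suitably labelled, have a stone inflation with the factor $\tau$. The cutting planes are perpendicular to the threefold and fivefold axes, and the cutting commutes with the icosahedral group.*

*Proof.* Let $\mathcal L$ consist of the scalar products with one icosahedral orbit of threefold vectors and one of fivefold vectors, both in $\mathbb Z[\tau]^3$. These forms are admissible. Apply Lemma 5 to the tetrahedra, taking all four vertices as anchors, and then apply Lemma 1. ∎

For irrational factors in $\mathbb Q(\sqrt5)$, two edge lengths suffice for every class.

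**Proposition 2.** *Let the inflation factor of a class of tilings of $\mathbb R^d$ be an irrational Pisot number in $\mathbb Q(\sqrt5)$. In suitable linear coordinates, the class has a stone inflation, with the same factor, by labelled boxes all of whose edges have length $1$ or $\tau$.*

*Proof.* In the proof of Theorem 1, take $B=\tau^{j+1}/2$ with $j$ large. The set $\tau^jC_\lambda(B)$ consists of the elements of $\mathbb Z[\tau]$ whose conjugates lie in $[-\tau/2,\tau/2]$. This window has length $\tau$, and its endpoints are not in $\mathbb Z[\tau]$. The set is therefore a Fibonacci chain, with gaps $1$ and $\tau$ [3].

Every tile constructed in that proof is a cell of one of the grids $\mathcal A_B(x)$. Rescale the coordinates by $\tau^j$. ∎

For $\mathcal T^{*(2F)}$ we can use the Cartesian frame above. This class is thus mutually locally derivable with a stone inflation by labelled rectangular bricks of the four shapes

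$$1\times1\times1,\qquad1\times1\times\tau,\qquad1\times\tau\times\tau,\qquad\tau\times\tau\times\tau.$$

All their Dehn invariants vanish. The obstruction found in [2] belongs to the six tetrahedra and disappears when the same tilings are drawn with other tiles.

*Remarks.* 1. Proposition 2 applies to the self-similar form of the hat tiling, whose factor is $\tau^2$ [6]. Theorem 1 applies to the self-similar form of the Spectre tiling, with the factor $4+\sqrt{15}$ [18].

2. The tilings constructed here need not be face-to-face. We do not know whether the tiles in Theorem 1(i) can always be simplices.

## Appendix: Quoted theorems

**Theorem** (Lagarias [19, Theorem 3.1]). *Let $\Lambda\subset\mathbb R^d$ be relatively dense, with $\Lambda-\Lambda$ uniformly discrete, and let $L$ be the group generated by $\Lambda-\Lambda$. For every additive map $h:L\to\mathbb C$ there is a real-linear map $h_\infty:\mathbb R^d\to\mathbb C$ such that $h-h_\infty$ is bounded on $\Lambda-\Lambda$.*

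In [19] this is stated for the coordinates with respect to a basis of $L$. Every $h$ is a linear combination of these.

**Theorem** (De Giorgi; see [20, Chapter 15]). *Let $t\subset\mathbb R^d$ have finite perimeter. At every point $p$ of its reduced boundary, the sets $s(t-p)$ converge locally in measure, as $s\to\infty$, to a half-space. The distributional gradient of the indicator function of $t$ is concentrated on the reduced boundary and is normal to these half-spaces.*

If $t$ is bounded and has positive volume, these normals span $\mathbb R^d$. Otherwise the indicator function would have zero derivative in some direction.
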